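\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sign}{\mathop{\rm sign}\nolimits}

\begin{document}

\title{Characterization of Eigenvalue Collisions\\ for Small Amplitude Periodic Waves\\ Via Descartes' Rule of Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High-frequency instabilities of small-amplitude periodic waves in scalar Hamiltonian equations originate in collisions of eigenvalues of opposite Krein signature. Koll\'ar, Deconinck, and Trichtchenko encoded these collisions in the roots of a polynomial in a variable $\gamma$, and located the roots for all KdV-type equations with two balanced dispersive terms. Their classification consists of three theorems, supported by nine lemmas. We give a short self-contained proof of the reduction and of the entire classification. In the variable $1+4\gamma$, the signs of the coefficients of the polynomial are governed by a monotone sequence of ratios of binomial coefficients. Descartes' rule of signs then allows at most one relevant root, and two evaluations locate it. The argument also shows that this root is simple and depends monotonically on the balance parameter.
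\end{abstract}

\section{Introduction}

We consider $2\pi$-periodic traveling waves of small amplitude for the Hamiltonian equation
\begin{equation}
u_t=\partial_x\frac{\delta H}{\delta u}\,,
\label{HPDE}
\end{equation}
whose linear dispersion relation is a real odd polynomial. Deconinck and Trichtchenko \cite{DT} expressed the necessary conditions for a Hamiltonian-Hopf bifurcation in terms of this dispersion relation. Koll\'ar, Deconinck, and Trichtchenko \cite{KDT} obtained two results from these conditions. The first is a criterion \cite[Theorems 1 and 2]{KDT}: a bifurcation requires an explicit polynomial to have a root $\gamma\in[-1/4,0)$. The second is a classification \cite[Theorems 3--5]{KDT}: for equations with two competing dispersive terms of arbitrary odd orders, it determines when such a root exists.

Both results are proved here. The original derivation of the criterion is already brief, and we only streamline it. The real simplification concerns the classification. In \cite{KDT} it is split into three cases, each with three separately treated parameter regimes, and unwanted roots are excluded by nine lemmas, mostly inequalities for a recursively defined family of polynomials. We use none of these lemmas. Instead we expand the polynomial about $\gamma=-1/4$ and count the sign changes of its coefficients.

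Among related works, \cite{TDK} treats the Kawahara equation, for which the polynomial is quadratic. For the same equation, Creedon, Deconinck, and Trichtchenko \cite{CDT} show that the collision of opposite signature is unique and that the colliding modes have different group velocities. Our proof gives both facts for all orders. Trichtchenko \cite{T} counts the roots by Sturm sequences and works out an equation of order seven; such a sequence has to be recomputed for each order.

The variable $\gamma$, the polynomials $s_m$ with their closed form \eqref{closed}, and the thresholds in Table~\ref{tab} are due to \cite{KDT}. Descartes' rule is classical \cite[Part V, Chapter 1]{PS}, and the one case we need is proved in the Appendix. Comparing two power series through the ratios of their coefficients is also an old idea, see Biernacki and Krzy\.z \cite{BK}. Our contribution is the observation that these tools settle the problem once the expansion point is moved to $\gamma=-1/4$.

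\section{General Setting}
\label{sec:setting}

We work in the framework of \cite{DT} and \cite[Section 2]{KDT}.

\subsection{Spectrum at zero amplitude}

Let $\omega(k)$ be the dispersion relation of \eqref{HPDE} linearized about the solution $u=0$. In a frame of velocity $c$ it becomes
\begin{equation}
\Omega(k)=\omega(k)-ck=\sum_{j=0}^N\eta_jk^{2j+1}.
\label{DR}
\end{equation}
The mode $e^{ix}$ is stationary exactly when $c=\omega(1)$, and we fix this velocity. As in \cite[Section 2.2]{KDT}, it is a standing assumption that a branch of periodic waves leaves $u=0$ there. At zero amplitude, the eigenvalues with Floquet exponent $\tilde\mu$ are $-i\Omega(k)$, $k\in\tilde\mu+\mathbb Z$. Two of them collide when
\begin{equation}
\Omega(\mu+n)=\Omega(\mu)
\label{collision}
\end{equation}
for a real number $\mu$ and an integer $n\ge1$. The index difference $n$ is denoted by $\triangle n$ in \cite{KDT}.

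\subsection{Krein signature}

The Krein signature of a nonzero eigenvalue $-i\Omega(k)$ is the sign of the energy of its mode, which is $-\sign(\Omega(k)/k)$ \cite{DT}. To pass from collisions to stability we use, as \cite{KDT} does, Krein's classical condition \cite{MacKay,KM}: nonzero imaginary eigenvalues can leave the axis in a Hamiltonian-Hopf bifurcation only at a collision of eigenvalues of opposite signature.

If the common value in \eqref{collision} is nonzero, the product of the two signatures is the sign of
\begin{equation}
\gamma=\frac{\mu(\mu+n)}{n^2}\,.
\label{gamma}
\end{equation}
Our working variable is
\begin{equation}
y=1+4\gamma=\Bigl(1+\frac{2\mu}{n}\Bigr)^2 .
\label{y}
\end{equation}
Real values of $\mu$ correspond to $y\ge0$. For a collision away from the origin, the signatures are opposite if $y<1$ and equal if $y>1$.

\section{Reduction of the Collision Condition}

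Define polynomials $s_m(\gamma)$ by $s_0=2$, $s_1=1$, and $s_{m+1}=s_m+\gamma s_{m-1}$. The roots of the characteristic equation $\psi^2=\psi+\gamma$ are $(1\pm\sqrt y)/2$, so
\begin{equation}
s_m(\gamma)=\Bigl(\frac{1+\sqrt y}{2}\Bigr)^m+\Bigl(\frac{1-\sqrt y}{2}\Bigr)^m .
\label{closed}
\end{equation}
The binomial theorem gives
\begin{equation}
s_{2m+1}(\gamma)=4^{-m}\sum_{j=0}^m\binom{2m+1}{2j}y^j .
\label{binomial}
\end{equation}
In particular, $s_{2m+1}$ has degree $m$.

\begin{theorem}[{\cite[Theorems 1 and 2]{KDT}}]
\label{th:criterion}
For every polynomial $\Omega$ of the form \eqref{DR}, with real or complex coefficients, and with $\gamma$ given by \eqref{gamma},
\begin{equation}
\Omega(\mu+n)-\Omega(\mu)=\sum_{j=0}^N\eta_jn^{2j+1}s_{2j+1}(\gamma).
\label{reduction}
\end{equation}
In the setting of Section~\ref{sec:setting}, a Hamiltonian-Hopf bifurcation at zero amplitude can occur only if, for some integer $n\ge1$, the right-hand side of \eqref{reduction} has a root $\gamma\in[-1/4,0)$.
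\end{theorem}

\begin{proof}
Taking $\sqrt y=1+2\mu/n$ in \eqref{closed} gives $n^ms_m(\gamma)=(\mu+n)^m+(-\mu)^m$, which proves \eqref{reduction}. A bifurcation requires a real solution $\mu$ of \eqref{collision} with opposite signatures. Then $\gamma<0$, and $\gamma\ge-1/4$ by \eqref{y}.
\end{proof}

\section{Balanced Higher Order KdV Equations}

Let $p>q\ge1$ be integers and consider
$$
u_t=\partial_xf(u)+A\,\partial_x^{2q+1}u+B\,\partial_x^{2p+1}u,
$$
where $A,B$ are real and nonzero, and $f$ has no constant or linear terms. After rescaling time and, if necessary, reflecting $x$, the dispersion relation \eqref{DR} is
$$
\Omega(k)=\beta\,(k^{2p+1}-k)-(k^{2q+1}-k),\qquad \beta=(-1)^{p-q+1}B/A .
$$
As in \cite[Section 6]{KDT}, we take $\beta>0$, the case in which the two terms compete.

Put $h=n/2$. By \eqref{binomial} and \eqref{reduction}, the collision condition, divided by $n$, reads
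\begin{equation}
R(y):=\beta P_p(y)-P_q(y)=0,
\label{R}
\end{equation}
where, for $m\ge1$,
\begin{equation}
P_m(y):=n^{2m}s_{2m+1}(\gamma)-1=(h^{2m}-1)+h^{2m}\sum_{j=1}^m\binom{2m+1}{2j}y^j .
\label{P}
\end{equation}
We have $P_m(0)=h^{2m}-1$ and, by \eqref{closed}, $P_m(1)=n^{2m}-1$. Thus for every $\beta$ equation \eqref{R} has the root $y=1$ if $n=1$, and the root $y=0$ if $n=2$. These \emph{trivial} roots reflect the identities $\Omega(0)=\Omega(\pm1)=0$. We divide them out by setting
$$
Q_m(y)=\begin{cases}P_m(y)/(y-1),&n=1,\\ P_m(y)/y,&n=2,\\ P_m(y),&n\ge3,\end{cases}
\qquad\qquad Q=\beta Q_p-Q_q ,
$$
and we call $\gamma$ a \emph{nontrivial} root if $Q(1+4\gamma)=0$. Each $Q_m$ has positive coefficients by \eqref{P}; for $n=1$, write it as $(P_m(y)-P_m(1))/(y-1)$. Hence the thresholds
\begin{equation}
\beta_0=\frac{Q_q(1)}{Q_p(1)}\,,\qquad \beta_{-1/4}=\frac{Q_q(0)}{Q_p(0)}
\label{thresholds}
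\end{equation}
are well defined and positive. They are listed in Table~\ref{tab} and coincide with those of \cite{KDT}. Two entries are derivatives: for $n=2$, \eqref{P} gives $Q_m(0)=P_m'(0)=m(2m+1)$, and for $n=1$, \eqref{closed} gives $Q_m(1)=P_m'(1)=(2m+1)/4$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{c|cc|cc}
 & $Q_m(1)$ & $Q_m(0)$ & $\beta_0$ & $\beta_{-1/4}$\\ \hline
$n=1$ & $\dfrac{2m+1}{4}$ & $1-2^{-2m}$ & $\dfrac{2q+1}{2p+1}$ & $\dfrac{1-2^{-2q}}{1-2^{-2p}}$\\
$n=2$ & $2^{2m}-1$ & $m(2m+1)$ & $\dfrac{2^{2q}-1}{2^{2p}-1}$ & $\dfrac{q(2q+1)}{p(2p+1)}$\\
$n\ge3$ & $n^{2m}-1$ & $(n/2)^{2m}-1$ & $\dfrac{n^{2q}-1}{n^{2p}-1}$ & $\dfrac{(n/2)^{2q}-1}{(n/2)^{2p}-1}$
\end{tabular}
\caption{The thresholds \eqref{thresholds}.}
\label{tab}
\end{table}

\subsection{Classification of the collisions}

\begin{theorem}
\label{th:main}
Let $p>q\ge1$ and $n\ge1$ be integers, and let $\beta>0$. Then $\beta_0<\beta_{-1/4}$, and there is at most one nontrivial root $\gamma_*$ in $[-1/4,\infty)$, counted with multiplicity. Moreover:
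\begin{itemize}
\item[(i)] if $\beta<\beta_0$, then $\gamma_*$ exists and $\gamma_*>0$ (same signature);
\item[(ii)] if $\beta_0<\beta<\beta_{-1/4}$, then $\gamma_*$ exists and $-1/4<\gamma_*<0$ (opposite signature);
\item[(iii)] if $\beta>\beta_{-1/4}$, then $\gamma_*$ does not exist (no nontrivial collision).
\end{itemize}
For $\beta=\beta_0$ the root is $\gamma_*=0$, and for $\beta=\beta_{-1/4}$ it is $\gamma_*=-1/4$.
\end{theorem}

\begin{proof}
{\bf Counting the roots.} All roots are counted with multiplicity. For $1\le j\le p$, the coefficient of $y^j$ in $R$ is a positive multiple of $\beta-\rho_j$, where
$$
\rho_j=h^{2q-2p}\binom{2q+1}{2j}\Big/\binom{2p+1}{2j}
=h^{2q-2p}\prod_{i=0}^{2j-1}\frac{2q+1-i}{2p+1-i}\,.
$$
For $j\le q$ every factor of the product lies in $(0,1)$, and for $j>q$ the product vanishes. Hence
$$
\rho_1>\rho_2\ge\dots\ge\rho_p .
$$
By Descartes' rule (Lemma~\ref{descartes} in the Appendix), a polynomial whose successive coefficients are positive multiples of $\beta-\rho_1,\dots,\beta-\rho_p$ has at most one root in $[0,\infty)$. We deduce the same bound for $Q$.

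If $n=1$, the rule applies to $R'$. By Rolle's theorem $R=(y-1)Q$ has at most two roots in $[0,\infty)$, so $Q$ has at most one.

If $n=2$, the rule applies directly to $Q=R/y$.

If $n\ge3$, then $t=h^{-2}<1$, and the constant term of $Q=R$ is a positive multiple of $\beta-\rho_0$, where
$$
\rho_0=\frac{h^{2q}-1}{h^{2p}-1}
=h^{2q-2p}\,\frac{1+t+\dots+t^{q-1}}{1+t+\dots+t^{p-1}}
>h^{2q-2p}\,\frac qp
>h^{2q-2p}\,\frac{q(2q+1)}{p(2p+1)}=\rho_1 .
$$
The first inequality holds because the mean of $1,t,\dots,t^{m-1}$ strictly decreases with $m$. So the rule applies to $Q$, now with the sequence $\rho_0,\dots,\rho_p$.

\medskip\noindent
{\bf Locating the root.} The leading coefficient of $Q$ is positive. Therefore either $Q>0$ on $[0,\infty)$, or $Q$ has one simple root $y_*\ge0$ and $Q(y)$ has the sign of $y-y_*$ for all $y\ge0$. By \eqref{thresholds},
$$
\sign Q(1)=\sign(\beta-\beta_0),\qquad \sign Q(0)=\sign(\beta-\beta_{-1/4}).
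$$
In case (i), $Q(1)<0$, so $y_*>1$. In case (ii), $Q(0)<0<Q(1)$, so $0<y_*<1$. In case (iii), $Q(0)>0$, so there is no root. For $\beta=\beta_{-1/4}$ we get $y_*=0$. For $\beta=\beta_0$ we get $y_*=1$, hence $Q(0)<0$, which proves $\beta_0<\beta_{-1/4}$. The theorem follows with $\gamma_*=(y_*-1)/4$.
\end{proof}

\subsection{Comparison with the original statements. Consequences}

The cases $n\ge3$, $n=1$, and $n=2$ of Theorem~\ref{th:main} contain Theorems 3, 4, and 5 of \cite{KDT}, respectively. Indeed, the only further roots of the collision condition in $[-1/4,\infty)$ are the trivial ones, $\gamma=0$ for $n=1$ and $\gamma=-1/4$ for $n=2$. In part (iii) of those theorems, the bound on the roots refers to real roots and, for $n=1$, omits $\gamma=0$, as the proofs there make clear. Both there and here, the labels ``same'' and ``opposite signature'' record the sign of $\gamma$. They describe actual Krein signatures whenever the colliding eigenvalue is nonzero.

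The proof has two further consequences. First, $\gamma_*$ is strictly decreasing in $\beta$ on $(0,\beta_{-1/4}]$. Since $Q_p>0$ on $[0,\infty)$, increasing $\beta$ makes $Q$ positive at the old root, so the new root lies to its left.

Second, in cases (i) and (ii) the colliding modes have different group velocities. Here $y_*\ne0,1$, so $y_*$ is a simple root of $R$. Differentiating $\Omega(\mu+n)-\Omega(\mu)=nR(y)$ in $\mu$ gives, at the collision,
$$
\Omega'(\mu+n)-\Omega'(\mu)=\pm4\sqrt{y_*}\,R'(y_*)\ne0 .
$$
This is the nondegeneracy condition used in the perturbation expansions of \cite{CDT} for $p=2$, $q=1$.

\section*{Appendix}

The following is Descartes' rule for one sign change, with the endpoint $y=0$ included. The proof is the classical one.

\begin{lemma}
\label{descartes}
Let $d\ge1$, $b_0,\dots,b_d>0$, $r_0>r_1\ge\dots\ge r_d$, and $\beta\in\mathbb R$. Then
$$
S(y)=\sum_{j=0}^d b_j(\beta-r_j)\,y^j
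$$
has at most one root in $[0,\infty)$, counted with multiplicity.
\end{lemma}

\begin{proof}
If $\beta=r_0$, the constant term vanishes and all other coefficients are positive, so the only such root is a simple root at $0$. Otherwise $S(0)\ne0$. Choose $\tau\in\frac12+\mathbb Z$ such that $\beta-r_j<0$ exactly for the indices $j<\tau$. For $y>0$, every term of
$$
\bigl(y^{-\tau}S(y)\bigr)'=\sum_{j=0}^d b_j(j-\tau)(\beta-r_j)\,y^{j-\tau-1}
$$
is nonnegative, and the term $j=0$ is positive. Hence $S$ has at most one positive root, and such a root is simple.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BK} M.~Biernacki and J.~Krzy\.z, On the monotonity of certain functionals in the theory of analytic functions, \emph{Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A} 9 (1955), 135--147.

\bibitem{CDT} R.~Creedon, B.~Deconinck, and O.~Trichtchenko, High-frequency instabilities of the Kawahara equation: a perturbative approach, \emph{SIAM J. Appl. Dyn. Syst.} 20 (2021); arXiv:2101.06601.

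\bibitem{DT} B.~Deconinck and O.~Trichtchenko, High-frequency instabilities of small-amplitude solutions of Hamiltonian PDEs, \emph{Discrete Contin. Dyn. Syst.} 37 (2017); arXiv:1505.03688.

\bibitem{KDT} R.~Koll\'ar, B.~Deconinck, and O.~Trichtchenko, Direct characterization of spectral stability of small amplitude periodic waves in scalar Hamiltonian problems via dispersion relation, \emph{SIAM J. Math. Anal.} 51 (2019); arXiv:1906.04453. Numbering follows the arXiv version.

\bibitem{KM} R.~Koll\'ar and P.~D.~Miller, Graphical Krein signature theory and Evans--Krein functions, \emph{SIAM Rev.} 56 (2014); arXiv:1209.3185.

\bibitem{MacKay} R.~S.~MacKay, Stability of equilibria of Hamiltonian systems, in \emph{Nonlinear Phenomena and Chaos} (S.~Sarkar, ed.), Adam Hilger, Bristol, 1986, 254--270.

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

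\bibitem{T} O.~Trichtchenko, A method for identifying stability regimes using roots of a reduced-order polynomial, arXiv:1906.04275 (2019).

\bibitem{TDK} O.~Trichtchenko, B.~Deconinck, and R.~Koll\'ar, Stability of periodic travelling wave solutions to the Kawahara equation, \emph{SIAM J. Appl. Dyn. Syst.} 17 (2018); arXiv:1806.08445.

\end{thebibliography}

\end{document}
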